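\documentclass[12pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathbb K}
\renewcommand{\Pr}{\mathop{\mathrm{Pr}}\nolimits}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\ex}{ex}

\title{Sunflowers with a prescribed core in dense set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r\ge2$ and $0<\eta<1$, and let $t,m,N$ be positive integers with $t+rm\le(1-\eta)N$. We prove that every family of $(t+m)$-subsets of an $N$-set with density at least $(m/N)^{c\min\{t,m\}}$ contains an $r$-sunflower whose core has exactly $t$ elements, where $c=c(r,\eta)>0$. This is optimal up to the value of $c$, so it solves the Duke--Erd\H{o}s problem in this range up to a constant factor in the exponent. Consequently, $(2-\varepsilon)^N$ subsets of an $N$-set force an $r$-sunflower with any prescribed core size in an optimal range. The case $r=2$ is the Frankl--R\"odl theorem, and the existence of some $r$-sunflower is the Erd\H{o}s--Szemer\'edi conjecture, recently proved by Buci\'c, He and Lee.

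We also show that the proportion of such sunflowers is polynomial in the density when $t\ge\eta m$, and we prove a dimension-free inequality for binomial random sunflowers. The families in question have large VC dimension and need not contain robust sunflowers. In place of spread measures, the proofs use an extension of the Frankl--Pach theorem on shattering.
\end{abstract}

\section{Introduction}

A central question of extremal set theory asks how large a family must be before it contains a sunflower. We first recall what is known. All logarithms are natural unless a base is shown.

Let $U$ be a set of size $N$, and let $\binom Un$ be the family of its $n$-subsets. Distinct sets $S_1,\ldots,S_r$ form an \emph{$r$-sunflower} with \emph{core} $T$ if $S_i\cap S_j=T$ whenever $i\ne j$. The sets $S_i\setminus T$ are its \emph{petals}. The \emph{density} of $\F\subseteq\binom Un$ is $\delta(\F)=|\F|/\binom Nn$. A family $\F$ \emph{shatters} a set $D$ if every subset of $D$ has the form $S\cap D$ with $S\in\F$, and its \emph{VC dimension} is the maximum size of a set that it shatters.

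Erd\H{o}s and Rado~\cite{ER} conjectured that every $n$-uniform family with more than $C_r^n$ members contains an $r$-sunflower. The best general bound, $(Cr\log n)^n$, comes from the spread method of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and its refinements~\cite{Rao,BCW}. Ge, Wang, Xu and Zhao~\cite{GWXZ} proved the conjecture for families of bounded VC dimension $d$, and Shangguan~\cite{Shangguan} improved their bound to $(Cr\log(d+1))^n$ by means of a spread theorem for such families. The spread method produces a \emph{robust} sunflower: a subfamily with at least two members whose common intersection $T$ is not a member, and such that the union of $T$ with a binomial random set is likely to contain a member. The factors $\log n$ and $\log(d+1)$ are unavoidable for robust sunflowers~\cite{ALWZ,Shangguan}.

At the other extreme lie dense families on a ground set of size $N=O(n)$. Their VC dimension is linear in $n$, and they may contain no robust sunflower at all (see Section~\ref{sec:core}). Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured that $(2-\varepsilon_r)^N$ subsets of $U$ nevertheless force an $r$-sunflower when $N$ is large. Naslund and Sawin~\cite{NS} gave a slice-rank proof for $r=3$, and Buci\'c, He and Lee~\cite{BHL} recently proved the conjecture for every $r$. These theorems do not prescribe the size of the core.

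The problem of forcing a core of a given size $t$ goes back to Duke and Erd\H{o}s~\cite{DE}. For fixed $n$ and $r$, Frankl and F\"uredi~\cite{FF} showed that the largest $n$-uniform family with no such sunflower has size of order $N^{\max\{t,n-t-1\}}$. Brada\v{c}, Buci\'c and Sudakov~\cite{BBS} found the dependence on $r$ for fixed $n$, and Kupavskii and Noskov~\cite{KN} treated the range in which $N/n$ is large in terms of $r$ and $t$. When $t$, $n$ and $N$ are all proportional, the case $r=2$ is the forbidden intersection theorem of Frankl and R\"odl~\cite{FR}. Their paper also finds $r$ sets with prescribed pairwise intersection sizes, and intersection patterns in which every cell of the Venn diagram has linear size. A sunflower with $r\ge3$ has empty cells, and we know of no earlier exponential bound for a prescribed core size in this case.

We now give such bounds for every $r$ and every core size.

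\subsection{Main results}

\paragraph{Cores of a prescribed size.}
An $r$-sunflower with a core of size $t$ and petals of size $m$ occupies $t+rm$ points. Our first theorem assumes only that it leaves a fixed proportion of the ground set unused.

\begin{theorem}\label{thm:main}
For every integer $r\ge2$ and every $0<\eta<1$ there is $c>0$ with the following property. Let $t,m\ge1$ be integers with $t+rm\le(1-\eta)N$. Every $\F\subseteq\binom U{t+m}$ with
\begin{equation*}
\delta(\F)\ge\left(\frac mN\right)^{c\min\{t,m\}}
\end{equation*}
contains an $r$-sunflower whose core has exactly $t$ elements.
\end{theorem}

There is no divisibility condition on $t$ or $m$, and no logarithmic lower bound on $N/m$.

\paragraph{Counting sunflowers.}
Fix $r$, let $\F\subseteq\binom Un$, and let $0\le m\le n$ satisfy $n+(r-1)m\le N$. Choose pairwise disjoint sets $T,P_1,\ldots,P_r\subseteq U$ uniformly at random subject to $|T|=n-m$ and $|P_j|=m$, and put
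\begin{equation*}
\sigma_m(\F)=\Pr[T\cup P_j\in\F\text{ for every }j].
\end{equation*}
Thus $\sigma_0(\F)=\delta(\F)$, and for $m\ge1$ this is the proportion of sunflowers with petal size $m$ that lie in $\F$. When the core is not much smaller than the petals, the proportion is polynomial in the density.

\begin{theorem}\label{thm:count}
For every integer $r\ge2$ and every $0<\eta<1$ there are $c,C>0$ with the following property. Let $t,m\ge1$ be integers with $t\ge\eta m$ and $t+rm\le(1-\eta)N$. If $\F\subseteq\binom U{t+m}$ has $\delta(\F)\ge(m/N)^{cm}$, then
\begin{equation*}
\sigma_m(\F)\ge\delta(\F)^C.
\end{equation*}
\end{theorem}

\paragraph{A dimension-free inequality.}
For binomial random sunflowers no density assumption is needed. Let $W\sim\Bin(U,p)$ mean that $W$ contains each point independently with probability $p$, and write $\mu_p(\F)=\Pr[W\in\F]$.

\begin{theorem}\label{thm:product}
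Let $r\ge2$ and $0<\eta<1$, and let $a,b>0$ satisfy $a\ge\eta b$ and $a+rb\le1-\eta$. Place each point of $U$ independently in $T$ with probability $a$, in each of $P_1,\ldots,P_r$ with probability $b$, and in none of these sets otherwise. Then every $\F\subseteq2^U$ satisfies
\begin{equation*}
\Pr[T\cup P_j\in\F\text{ for every }j]\ge\mu_{a+b}(\F)^C,
\qquad C=\frac{51r^2\log(r+2)}{\eta^2}.
\end{equation*}
\end{theorem}

The family $\F$ need not be increasing. For $r=2$ and fixed $a,b$, a polynomial bound follows from reverse hypercontractivity~\cite{MOS}. For $r\ge3$, the same-set hitting theorem of H\k{a}z{\l}a, Holenstein and Mossel~\cite{HHM} gives a bound that is independent of $U$ but triply exponentially small in a power of $1/\mu_{a+b}(\F)$.

\paragraph{Sharpness.}
Theorem~\ref{thm:main} is optimal up to the value of $c$, as Corollary~\ref{cor:duke} below records. Neither its assumption on unused points nor the assumption $t\ge\eta m$ in Theorem~\ref{thm:count} can be dropped. We do not prove the Erd\H{o}s--Rado conjecture, and we do not improve the bound $(Cr\log n)^n$ on arbitrary ground sets. That conjecture would follow if the density in Theorem~\ref{thm:main} could be lowered to $(C_rm/N)^{t+1}$ for $m>t$. Section~\ref{sec:core} contains the examples behind these remarks.

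\subsection{Applications}

We state two consequences of Theorem~\ref{thm:main}.

\paragraph{The Duke--Erd\H{o}s problem.}
Let $\ex_r(N,t,m)$ be the maximum size of a family $\F\subseteq\binom U{t+m}$ containing no $r$-sunflower with a core of size $t$.

\begin{corollary}\label{cor:duke}
For every integer $r\ge2$ and every $0<\eta<1$ there is $c>0$ such that, for all integers $t,m\ge1$ with $t+rm\le(1-\eta)N$,
\begin{equation*}
\left(\frac mN\right)^{5\min\{t,m\}}
\le\frac{\ex_r(N,t,m)}{\binom N{t+m}}
\le\left(\frac mN\right)^{c\min\{t,m\}}.
\end{equation*}
\end{corollary}

\paragraph{Forbidden cores in the cube.}
The next statement contains both the Frankl--R\"odl theorem, which is the case $r=2$, and the Erd\H{o}s--Szemer\'edi conjecture.

\begin{corollary}\label{cor:cube}
For every integer $r\ge2$ and every $\eta>0$ there is $\varepsilon>0$ such that the following holds for all sufficiently large $N$. If $\F\subseteq2^U$ has $|\F|\ge(2-\varepsilon)^N$ and $t$ is an integer with
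\begin{equation*}
\left(\frac{r-2}{2r-2}+\eta\right)N\le t\le\left(\frac12-\eta\right)N,
\end{equation*}
then $\F$ contains an $r$-sunflower with a core of size $t$ and petals of equal size.
\end{corollary}

Both constants $(r-2)/(2r-2)$ and $1/2$ are best possible.

\paragraph{Organization of the paper.}
In Section~\ref{sec:shatter} we extend the Frankl--Pach theorem and use it to find sunflowers whose petal size has a large prime factor. Section~\ref{sec:product} turns this into a counting statement and proves Theorem~\ref{thm:product}. Section~\ref{sec:count} removes the arithmetic condition and proves Theorem~\ref{thm:count}. Section~\ref{sec:core} deduces Theorem~\ref{thm:main} and gives the examples, and Section~\ref{sec:applications} proves the two corollaries. The integer $r\ge2$ is fixed from now on.

\section{Low-degree shattering}\label{sec:shatter}

Frankl and Pach~\cite{FP} proved that a family $\G\subseteq\binom Xn$ with more than $\binom{|X|}{n-1}$ members shatters one of its own members. Shattering leads to sunflowers as follows. Let $S\in\F$, and let $W_1,\ldots,W_{r-1}$ be pairwise disjoint sets outside $S$. If, for each $j$, the members of $\F$ inside $S\cup W_j$ shatter $S$, then every proper subset of $S$ is the core of an $r$-sunflower in $\F$.

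Full shattering is too much to ask at exponentially small density. We replace it by a weaker property, witnessed by a polynomial of low degree, and multiply the $r-1$ witnesses to obtain a common core. The linear algebra follows Frankl and Pach, and also Buci\'c, He and Lee~\cite{BHL}, who use a function orthogonal to one low-dimensional space in $r-1$ variables at once. Here each petal is treated separately, and we keep the whole polynomial as a function of the core. This is what allows us to choose the size of the core.

\subsection{An extension of the Frankl--Pach theorem}

Let $\K$ be a field and $S$ a finite set. A function $f:2^S\to\K$ has \emph{degree at most $s$} if there are coefficients $c_I\in\K$ with
\begin{equation*}
f(J)=\sum_{I\subseteq J,\ |I|\le s}c_I\qquad\text{for every }J\subseteq S.
\end{equation*}
The product of the indicators of $I\subseteq J$ and $I'\subseteq J$ is the indicator of $I\cup I'\subseteq J$. Hence a product of functions of degrees at most $s$ and $s'$ has degree at most $s+s'$.

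We say that a family $\G$ \emph{$s$-shatters} $S$ over $\K$ if there is a function $f:2^S\to\K$ of degree at most $s$ such that $f(\varnothing)=1$ and every $J$ with $f(J)\ne0$ equals $S\setminus S'$ for some $S'\in\G$. For $s=0$ this is ordinary shattering, and the following lemma is the Frankl--Pach theorem.

\begin{lemma}\label{lem:shatter}
Let $\K$ be a field, let $\G\subseteq\binom Xn$, and let $0\le s<n$. Then $\G$ $s$-shatters over $\K$ all but at most $\binom{|X|}{n-s-1}$ of its members.
\end{lemma}

\begin{proof}
Put $d=n-s-1$. For $A\subseteq X$, let $\phi_A$ be the function on $\G$ that equals $1$ on members containing $A$ and $0$ on the others. For $|A|\le d$ we have the integer identity
\begin{equation*}
\sum_{A\subseteq A'\subseteq X,\ |A'|=d}\phi_{A'}=\binom{n-|A|}{d-|A|}\phi_A,
\end{equation*}
and the coefficient on the right is positive. The matrix with rows $\phi_A$, $|A|\le d$, therefore has rank at most $\binom{|X|}d$ over $\mathbb Q$. The rank of an integer matrix over $\K$ is at most its rank over $\mathbb Q$, so these rows span a space $V\subseteq\K^{\G}$ of dimension at most $\binom{|X|}d$. Indicators of distinct members are linearly independent. Hence at most $\binom{|X|}d$ members have their indicator in $V$.

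Let $S\in\G$ be any other member. Some linear functional vanishes on $V$ and takes the value $1$ on the indicator of $S$. In other words, there is $g:\G\to\K$ with $g(S)=1$ and
\begin{equation}\label{eq:orthogonal}
\sum_{S'\in\G,\ S'\supseteq A}g(S')=0\qquad\text{whenever }|A|\le d.
\end{equation}
For $I,J\subseteq S$, define
\begin{equation*}
\xi(J)=\sum_{S'\in\G,\ S\setminus S'=J}g(S'),
\qquad
G(I)=\sum_{J\subseteq I}\xi(J)=\sum_{S'\in\G,\ S'\supseteq S\setminus I}g(S').
\end{equation*}
If $|I|>s$, then $|S\setminus I|\le d$, so $G(I)=0$ by \eqref{eq:orthogonal}. M\"obius inversion now gives
\begin{equation*}
f(J):=(-1)^{|J|}\xi(J)=\sum_{I\subseteq J,\ |I|\le s}(-1)^{|I|}G(I).
\end{equation*}
Thus $f$ has degree at most $s$. Since $\G$ is uniform, $f(\varnothing)=g(S)=1$. Finally, if $f(J)\ne0$, then the sum defining $\xi(J)$ is nonempty, so $J=S\setminus S'$ for some $S'\in\G$.
\end{proof}

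\subsection{Petal sizes with a large prime factor}

To control $|J|$ we use a congruence of the kind familiar from the work of Frankl and Wilson~\cite{FW} and Heged\H{u}s~\cite{Hegedus}. It is convenient to allow the modulus $1$. We put $\K_q=\mathbb F_q$ if $q$ is prime and $\K_1=\mathbb Q$.

\begin{lemma}\label{lem:congruence}
Let $q$ be $1$ or a prime, let $m$ be a positive multiple of $q$, and let $|S|=m+q-1$. If $f:2^S\to\K_q$ has degree less than $q$ and $f(\varnothing)=1$, then $f(J)\ne0$ for some $J\subseteq S$ with $|J|=m$.
\end{lemma}

\begin{proof}
For $q=1$ the function is constant. Let $q$ be prime. An $m$-set containing $I$ is determined by its complement, which is a $(q-1)$-subset of $S\setminus I$. Hence
\begin{equation*}
\sum_{|J|=m}f(J)=\sum_{|I|<q}c_I\binom{m+q-1-|I|}{q-1}.
\end{equation*}
The binomial coefficient is the product of the integers from $m+1-|I|$ to $m+q-1-|I|$, divided by $(q-1)!$. If $1\le|I|<q$, one of these integers is $m$, and the coefficient is $0$ modulo $q$. If $I=\varnothing$, it is $1$ modulo $q$. The sum therefore equals $c_\varnothing=1$.
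\end{proof}

\begin{proposition}\label{prop:prime}
Let $q$ be $1$ or a prime, let $m$ be a positive multiple of $q$, and let $v\ge m+q$ be an integer. Suppose that $n\ge m+q-1$ and $N-n\ge(r-1)v$. Every $\F\subseteq\binom Un$ with
\begin{equation*}
\delta(\F)\ge r\left(\frac{m+q}v\right)^{q/r}
\end{equation*}
contains an $r$-sunflower with petals of size $m$.
\end{proposition}

\begin{proof}
For a uniformly random set $T_0$ of size $n-(m+q-1)$, the link $\{S\setminus T_0:T_0\subseteq S\in\F\}$, as a family on $U\setminus T_0$, has expected density $\delta(\F)$. Passing to a link does not change $N-n$, and a sunflower in a link gives one in $\F$ with the same petals. We may therefore assume that $n=m+q-1$.

Put $s=\lceil q/(r-1)\rceil-1$. Then $(r-1)s<q$, $s<n$ and $s+1\ge q/r$. Choose pairwise disjoint sets $S,W_1,\ldots,W_{r-1}\subseteq U$ uniformly at random subject to $|S|=n$ and $|W_j|=v$. Let $\G_j$ consist of the members of $\F$ contained in $S\cup W_j$.

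Conditional on the set $X=S\cup W_j$, the family $\G_j$ is fixed and $S$ is uniform in $\binom Xn$. By Lemma~\ref{lem:shatter}, the probability that $S$ belongs to $\F$ but is not $s$-shattered by $\G_j$ over $\K_q$ is at most
\begin{equation*}
\frac{\binom{n+v}{n-s-1}}{\binom{n+v}n}
=\prod_{i=0}^s\frac{n-i}{v+1+i}
\le\left(\frac{m+q}v\right)^{q/r}.
\end{equation*}
The sum of these $r-1$ bounds is less than $\delta(\F)=\Pr[S\in\F]$. So there is an outcome in which $S\in\F$ and every $\G_j$ $s$-shatters $S$. Let $f_1,\ldots,f_{r-1}$ be the witnesses.

Their product has degree at most $(r-1)s<q$ and equals $1$ at $\varnothing$. By Lemma~\ref{lem:congruence}, there is $J\subseteq S$ with $|J|=m$ and $f_j(J)\ne0$ for every $j$. Choose $S_j\in\G_j$ with $S\setminus S_j=J$. Then $S_j=(S\setminus J)\cup P_j$ for an $m$-set $P_j\subseteq W_j$. The sets $J,P_1,\ldots,P_{r-1}$ are pairwise disjoint, so $S,S_1,\ldots,S_{r-1}$ form a sunflower with core $S\setminus J$.
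\end{proof}

\section{The dimension-free inequality}\label{sec:product}

We pass from one sunflower to many by an averaging argument in the style of Varnavides~\cite{Varnavides}. We group the points of $U$ into random blocks and apply Proposition~\ref{prop:prime} with the blocks as the new ground set. The number of blocks can be taken logarithmic in the reciprocal of the density, so the loss is polynomial. The following lemma is stated so that it also applies in Section~\ref{sec:count}.

\begin{lemma}\label{lem:sampling}
Let $q$ be $1$ or a prime, let $m_0$ be a positive multiple of $q$, and let $v\ge m_0+q$ be an integer. Put $n_0=m_0+q-1$ and $N_0=n_0+(r-1)v$. Let $R,X_1,\ldots,X_{N_0}$ be random pairwise disjoint subsets of $U$ whose joint distribution is invariant under permutations of the sets $X_i$. For $A\in\binom{[N_0]}{n_0}$, put $S(A)=R\cup\bigcup_{i\in A}X_i$. Let $\F\subseteq2^U$, and suppose that
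\begin{equation*}
\alpha:=\Pr[S(A)\in\F]\ge2r\left(\frac{m_0+q}v\right)^{q/r}.
\end{equation*}
Then every $r$-sunflower $A_1,\ldots,A_r$ in $\binom{[N_0]}{n_0}$ with petals of size $m_0$ satisfies
\begin{equation*}
\Pr[S(A_j)\in\F\text{ for every }j]\ge\frac\alpha{2Z},
\qquad Z=\min\left\{(r+2)^{N_0},\binom{N_0}{n_0}^r\right\}.
\end{equation*}
\end{lemma}

\begin{proof}
The random family $\{A:S(A)\in\F\}$ has expected density $\alpha$. With probability at least $\alpha/2$ its density is at least $\alpha/2$, and then it contains a sunflower with petals of size $m_0$ by Proposition~\ref{prop:prime}. There are at most $Z$ ordered sunflowers of this kind, and by symmetry they all lie in the random family with the same probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Write $\alpha=\mu_{a+b}(\F)$, and let $\sigma$ be the probability to be bounded. We may assume that $\alpha>0$. Put $k=\lceil2/\eta\rceil$. By Bertrand's postulate there is a prime $q$ with
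\begin{equation*}
r(k+2)\log\frac{2r}\alpha\le q\le2r(k+2)\log\frac{2r}\alpha.
\end{equation*}
Take $m_0=kq$ and $v=(k+2)q$, and define $n_0$ and $N_0$ as in Lemma~\ref{lem:sampling}. Then
\begin{equation*}
2r\left(\frac{m_0+q}v\right)^{q/r}\le2r\exp\left(-\frac q{r(k+2)}\right)\le\alpha.
\end{equation*}

Put $\beta=b/m_0$. Place each point of $U$ independently in each $X_i$ with probability $\beta$, in $R$ with probability $a+b-n_0\beta$, and in none of these sets otherwise. This is possible because
\begin{equation*}
a+b-n_0\beta\ge a-\frac bk\ge0
\end{equation*}
and the probabilities sum to
\begin{equation*}
a+b+(r-1)v\beta=a+rb+\frac{2(r-1)b}k\le1-\eta+\frac2k\le1.
\end{equation*}
Each $S(A)$ has distribution $\Bin(U,a+b)$. If $A_1,\ldots,A_r$ is a sunflower with petals of size $m_0$, then $(S(A_1),\ldots,S(A_r))$ has the same distribution as $(T\cup P_1,\ldots,T\cup P_r)$.

We have $N_0\le r(k+2)q\le2r^2(k+2)^2\log(2r/\alpha)$ and $k+2\le5/\eta$. Lemma~\ref{lem:sampling} therefore gives
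\begin{equation*}
\sigma\ge\frac\alpha2(r+2)^{-N_0}
\ge\left(\frac\alpha{2r}\right)^{1+50r^2\eta^{-2}\log(r+2)}
\ge\left(\frac\alpha{2r}\right)^C.
\end{equation*}
To remove the factor $2r$, apply this bound on $M$ disjoint copies of $U$ to the family of sets whose part in every copy belongs to $\F$. We obtain $\sigma^M\ge(\alpha^M/2r)^C$. Taking $M$th roots and letting $M\to\infty$ gives $\sigma\ge\alpha^C$.
\end{proof}

\section{Counting sunflowers with a given petal size}\label{sec:count}

In a uniform family the blocks must have integer size, so Lemma~\ref{lem:sampling} reaches only petal sizes divisible by a suitable prime. To prove Theorem~\ref{thm:count} we build the petals in a bounded number of stages, each with a polynomial loss. We first treat petals that are small compared with both $n$ and $N-n$, and then split a general petal into small parts. Writing the required size as a sum of large primes is an idea that Keevash and Long~\cite{KL} used to derive the Frankl--R\"odl theorem from the Frankl--Wilson theorem.

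Let $\F\subseteq\binom Un$. Given pairwise disjoint $m_1$-sets $P_1',\ldots,P_r'$, put $U'=U\setminus\bigcup_jP_j'$ and
\begin{equation*}
\F'=\left\{S\in\binom{U'}{n-m_1}:S\cup P_j'\in\F\text{ for every }j\right\}.
\end{equation*}
We call $\F'$ an \emph{$m_1$-derived family} of $\F$, and regard it as a family on $U'$. If the sets $T\cup P_j''$ form a sunflower in $\F'$ with core $T$, then the sets $T\cup P_j'\cup P_j''$ form a sunflower in $\F$ with the same core.

\begin{lemma}\label{lem:composition}
Let $m_1+m_2\le n$ and $n+(r-1)(m_1+m_2)\le N$, and suppose that $\sigma_{m_1}(\F)\ge\beta$.
\begin{enumerate}
\item[\textup{(i)}] Some $m_1$-derived family of $\F$ has density at least $\beta$.
\item[\textup{(ii)}] If every $m_1$-derived family $\F'$ of density at least $\beta/2$ has $\sigma_{m_2}(\F')\ge\beta'$, then $\sigma_{m_1+m_2}(\F)\ge\beta\beta'/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
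Choose $P_1',\ldots,P_r'$ uniformly at random. Then $\E\,\delta(\F')=\sigma_{m_1}(\F)$. This proves (i), and shows that $\delta(\F')\ge\beta/2$ with probability at least $\beta/2$. Adding the sets $P_j'$ to the petals of a uniformly random sunflower in $U'$ gives a uniformly random sunflower in $U$. Hence $\sigma_{m_1+m_2}(\F)\ge\E\,\sigma_{m_2}(\F')$, and (ii) follows.
\end{proof}

\subsection{Small petals}

For $Q\ge r$, we say that $\F\subseteq\binom Un$ has \emph{$Q$-room for $m$} if
\begin{equation*}
n\ge2m\qquad\text{and}\qquad N-n\ge Qm.
\end{equation*}
Passing to an $m_1$-derived family decreases $n$ by $m_1$ and $N-n$ by $(r-1)m_1$. So if $\F$ has $Q$-room for $m$ and $m_1+m_2\le m$, then every $m_1$-derived family has $Q$-room for $m_2$. We use this below without further comment.

\begin{lemma}\label{lem:one-prime}
Put $\gamma=7r^3$. Let $q$ be $1$ or a prime, and let $k\ge1$ and $L\ge2$ be integers. If $\F$ has $L^\gamma$-room for $qk$ and $\delta(\F)\ge L^{-q}$, then $\sigma_{qk}(\F)\ge L^{-\gamma q}$.
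\end{lemma}

\begin{proof}
Put $\lambda=(2rL)^r$. Since $2r\le2^r\le L^r$, we have $2er\lambda\le L^{r^2+2r+2}\le L^{3r^2}$. We apply Lemma~\ref{lem:sampling} with $m_0=q$ and $v=2q\lambda$, so that $q\le n_0\le2q$ and $N_0\le2rq\lambda$. Its density condition holds because
\begin{equation*}
2r\lambda^{-q/r}=2r(2rL)^{-q}\le L^{-q}.
\end{equation*}
Choose $R,X_1,\ldots,X_{N_0}$ uniformly at random subject to being pairwise disjoint with $|R|=n-n_0k$ and $|X_i|=k$. Such sets exist because $n\ge2qk$ and $N-n\ge L^\gamma qk\ge(r-1)vk$.

Each $S(A)$ is a uniformly random $n$-set, and a sunflower of index sets with petal size $q$ becomes a uniformly random sunflower with petal size $qk$. Moreover,
\begin{equation*}
Z\le\left(\frac{eN_0}{n_0}\right)^{rn_0}\le(2er\lambda)^{2rq}\le L^{6r^3q}.
\end{equation*}
Hence $\sigma_{qk}(\F)\ge\frac12L^{-q}L^{-6r^3q}\ge L^{-\gamma q}$.
\end{proof}

We now replace $q$ by an arbitrary positive integer. Baker and Harman~\cite{BH} proved that every sufficiently large odd integer $\rho$ is a sum of three primes, each within $\rho^{4/7}$ of $\rho/3$. A large even $\rho$ is reduced to the odd case by subtracting an odd prime in $[\rho/4,\rho/2]$, and a bounded $\rho$ is a sum of ones. Consequently, there is an absolute integer constant $h$ such that every positive integer $\rho$ can be written as
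\begin{equation}\label{eq:primes}
\rho=q_1+\cdots+q_g,\qquad g\le h,
\end{equation}
where each $q_i$ is $1$ or a prime and $q_i\ge\rho/h$.

\begin{lemma}\label{lem:any-integer}
There is an integer $A=A(r)\ge r$ with the following property. Let $\rho,k\ge1$ and $L\ge2$ be integers. If $\F$ has $L^A$-room for $\rho k$ and $\delta(\F)\ge L^{-\rho}$, then $\sigma_{\rho k}(\F)\ge L^{-A\rho}$.
\end{lemma}

\begin{proof}
Put $K=2h\gamma+2$ and $A=K^h$. Write $\rho$ as in \eqref{eq:primes}, and let $\rho_i=q_1+\cdots+q_i$. We show by induction that
\begin{equation*}
\sigma_{\rho_ik}(\F)\ge L^{-K^i\rho}\qquad(0\le i\le g).
\end{equation*}
The case $i=0$ is the density assumption, and the case $i=g$ implies the lemma.

Assume the bound for some $i<g$, and put $L'=L^{2hK^i}$. Let $\F'$ be a $\rho_ik$-derived family of density at least $\frac12L^{-K^i\rho}$. Since $hq_{i+1}\ge\rho$,
\begin{equation*}
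\delta(\F')\ge L^{-2K^i\rho}\ge(L')^{-q_{i+1}}.
\end{equation*}
Also $(L')^\gamma\le L^A$, so $\F'$ has $(L')^\gamma$-room for $q_{i+1}k$. Lemma~\ref{lem:one-prime} gives $\sigma_{q_{i+1}k}(\F')\ge L^{-2h\gamma K^i\rho}$. By Lemma~\ref{lem:composition}(ii),
\begin{equation*}
\sigma_{\rho_{i+1}k}(\F)\ge L^{-2K^i\rho}L^{-2h\gamma K^i\rho}=L^{-K^{i+1}\rho}.\qedhere
\end{equation*}
\end{proof}

We keep this value of $A$. The next lemma makes the loss depend on the density alone. Most of each petal is built from large blocks, and a second stage corrects the remainder.

\begin{lemma}\label{lem:small-petals}
Put $C_1=2(A+1)(A+2)$. Let $m\ge1$, suppose that $\F\subseteq\binom Un$ has $2^A$-room for $m$, and let
\begin{equation*}
\left(\frac m{N-n}\right)^{m/(2A)}\le\beta\le\frac12.
\end{equation*}
If $\delta(\F)\ge\beta$, then $\sigma_m(\F)\ge\beta^{C_1}$.
\end{lemma}

\begin{proof}
Put $\rho=\lceil\log_2(1/\beta)\rceil$, so that $\beta^2\le2^{-\rho}\le\beta$.

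Suppose first that $m\ge(A+2)\rho$. Write $m=\rho k+\rho'$ with $k\ge1$ and $(A+1)\rho\le\rho'<(A+2)\rho$. Lemma~\ref{lem:any-integer} with $L=2$ gives $\sigma_{\rho k}(\F)\ge2^{-A\rho}$. A $\rho k$-derived family $\F'$ of density at least $2^{-A\rho-1}$ has density at least $2^{-\rho'}$, so the same lemma, with block size $1$, gives $\sigma_{\rho'}(\F')\ge2^{-A\rho'}$. By Lemma~\ref{lem:composition}(ii),
\begin{equation*}
\sigma_m(\F)\ge2^{-(A+1)\rho'}\ge2^{-(A+1)(A+2)\rho}\ge\beta^{C_1}.
\end{equation*}

Suppose next that $m<(A+2)\rho$, and put $L=\lceil\beta^{-1/m}\rceil$. Then $2\le L\le\max\{2,\beta^{-2/m}\}$. Our assumptions give $L^A\le(N-n)/m$ and $\delta(\F)\ge L^{-m}$. Lemma~\ref{lem:any-integer}, applied with $m$ in place of $\rho$ and with $k=1$, yields
\begin{equation*}
\sigma_m(\F)\ge L^{-Am}\ge\min\{2^{-Am},\beta^{2A}\}\ge\beta^{2A(A+2)}\ge\beta^{C_1}.\qedhere
\end{equation*}
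\end{proof}

\subsection{General petals}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $n=t+m$ and $\alpha=\delta(\F)$. Put
\begin{equation*}
B=\lceil2^{A+1}/\eta\rceil,\qquad K=2C_1+2,\qquad C=2rK^B,
\end{equation*}
and take $c>0$ so small that $2Cc\le\eta/(4AB)$ and $B^{-cB}\ge1-1/(2r)$.

If $\alpha\ge1-1/(2r)$, a union bound gives
\begin{equation*}
\sigma_m(\F)\ge1-r(1-\alpha)\ge e^{-2r(1-\alpha)}\ge\alpha^{2r},
\end{equation*}
and we are done. This covers the case $N\le B$, by the choice of $c$. We may therefore assume that $N>B$ and $\alpha^{2r}\le e^{-1}$.

\paragraph{Splitting the petals.}
Write $m=m_1+\cdots+m_g$, where $g=\min\{m,B\}$ and the parts are as equal as possible. Then $m/(2B)\le m_i\le\lceil m/B\rceil$. Since $m/B\le\eta m\le t$, we have $m_i\le t$. Moreover, $2^Am_i\le\eta m/2+2^A\le\eta N$.

Let $M_i=m_1+\cdots+m_i$. An $M_{i-1}$-derived family is $n_i$-uniform on a ground set of size $n_i+u_i$, where
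\begin{equation*}
n_i\ge t+m_i\ge2m_i,\qquad
u_i\ge N-t-rm+(r-1)m_i\ge\eta N+m_i.
\end{equation*}
Hence it has $2^A$-room for $m_i$. Bernoulli's inequality gives $u_i/m_i\ge1+\eta N/m\ge(N/m)^\eta$, and therefore
\begin{equation}\label{eq:stage}
\left(\frac{m_i}{u_i}\right)^{m_i/(2A)}
\le\left(\frac mN\right)^{\eta m/(4AB)}
\le\left(\frac mN\right)^{2Ccm}\le\alpha^{2C}.
\end{equation}

\paragraph{Building the petals.}
Put $\beta_i=\alpha^{2rK^i}$, so that $\alpha^C\le\beta_i\le1/2$ for $0\le i\le g$. We claim that $\sigma_{M_i}(\F)\ge\beta_i$ for all these $i$. This is clear for $i=0$. Assume it for $i-1$, and let $\F'$ be an $M_{i-1}$-derived family of density at least $\beta_{i-1}/2\ge\beta_{i-1}^2$. By \eqref{eq:stage}, Lemma~\ref{lem:small-petals} applies with $\beta=\beta_{i-1}^2$ and gives $\sigma_{m_i}(\F')\ge\beta_{i-1}^{2C_1}$. Lemma~\ref{lem:composition}(ii) now yields $\sigma_{M_i}(\F)\ge\beta_{i-1}^{2C_1+2}=\beta_i$. The case $i=g$ proves the theorem.
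\end{proof}

\section{The prescribed-core theorem}\label{sec:core}

Theorem~\ref{thm:count} already implies Theorem~\ref{thm:main} unless the core is much smaller than the petals. In that case we choose a prime $q$ of order $t$. We use Theorem~\ref{thm:count} to build a short initial part of each petal, so that the remaining length is divisible by $q$. One application of Proposition~\ref{prop:prime} then completes the petals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_0$ and $C_0$ be the constants of Theorem~\ref{thm:count} for $r$ and $\eta/8$, and put
\begin{equation*}
c=\min\left\{c_0,\frac\eta{4r^2(C_0+r\log r)}\right\}.
\end{equation*}
Write $n=t+m$ and $\alpha=\delta(\F)$. If $t\ge\eta m/8$, then $\sigma_m(\F)>0$ by Theorem~\ref{thm:count}. If $\alpha>1-1/r$, the same holds by a union bound. So assume that $t<\eta m/8$ and $\alpha\le1-1/r$. In particular, $\alpha\ge(m/N)^{ct}$ and $\alpha^{r\log r}\le1/r$.

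\paragraph{First stage: fixing the remainder.}
By Bertrand's postulate we can choose $q$, equal to $1$ or a prime, with $t/2\le q\le t$. Choose $m_1$ with $t\le m_1<2t$ such that $q$ divides $m_2=m-m_1$. Since $m>8t$, we have $m_2>0$ and $n-m_1\ge m_1$. Also
\begin{equation*}
(n-m_1)+rm_1\le t+rm\le(1-\eta)N,
\qquad
\alpha\ge\left(\frac mN\right)^{ct}\ge\left(\frac{m_1}N\right)^{c_0m_1}.
\end{equation*}
Theorem~\ref{thm:count}, with core size $n-m_1$ and petal size $m_1$, gives $\sigma_{m_1}(\F)\ge\alpha^{C_0}$. By Lemma~\ref{lem:composition}(i), some $m_1$-derived family $\F'$ satisfies
\begin{equation}\label{eq:derived}
\delta(\F')\ge\alpha^{C_0}\ge r\alpha^{C_0+r\log r}\ge r\left(\frac mN\right)^{\eta t/(4r^2)}.
\end{equation}

\paragraph{Second stage: completing the petals.}
The members of $\F'$ have size $t+m_2\ge m_2+q-1$. Its ground set exceeds this size by
\begin{equation*}
N-t-rm+(r-1)m_2\ge(r-1)v,
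\qquad\text{where }v=m_2+\left\lfloor\frac{\eta N}{r-1}\right\rfloor.
\end{equation*}
Since $\eta N/(r-1)\ge\eta m>8t$, we have
\begin{equation*}
v-(m_2+q)\ge\frac{\eta N}{r-1}-1-t\ge\frac{\eta N}{2r}.
\end{equation*}
Together with $m_2+q\le m$ and Bernoulli's inequality, this gives
\begin{equation*}
\frac v{m_2+q}\ge1+\frac{\eta N}{2rm}\ge\left(\frac Nm\right)^{\eta/(2r)}.
\end{equation*}
As $q\ge t/2$, the bound \eqref{eq:derived} implies $\delta(\F')\ge r((m_2+q)/v)^{q/r}$. By Proposition~\ref{prop:prime}, $\F'$ contains an $r$-sunflower with petals of size $m_2$, and so with a core of size $t$. It extends to a sunflower in $\F$ with the same core.
\end{proof}

\paragraph{The hypotheses are needed.}
If $t+rm=N$, every sunflower with core size $t$ and petal size $m$ covers $U$. The $(t+m)$-sets avoiding a fixed point contain none, although their density $(r-1)m/N$ is at least $1/3$ when $t\le m$. So the assumption on unused points cannot be dropped from Theorem~\ref{thm:main}. The $(t+m)$-sets containing a fixed point have density $(t+m)/N$ and $\sigma_m=t/N$. Taking $N=O(m)$ and $t=o(m)$ shows that Theorem~\ref{thm:count} needs its assumption on $t/m$.

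\paragraph{Dense families without robust sunflowers.}
We adapt the transversal example of~\cite{ALWZ}. Fix integers $K>r$ and $b\ge1$, and split $U$ into $\ell$ blocks of size $Kb$, where $\ell\to\infty$. The sets with exactly $b$ points in every block have size $n=N/K$, and the usual entropy bounds for binomial coefficients show that their density is at least $(Kb+1)^{-\ell}$. A greedy choice gives a subfamily $\F$ in which any two members differ on at least $\sqrt\ell$ blocks, at the cost of a factor $e^{o(N)}$. For any $\varepsilon>0$, we thus have $\delta(\F)\ge e^{-\varepsilon N}$ once $b$ and then $\ell$ are large.

Let $\mathcal R\subseteq\F$ have at least two members and common intersection $T$. In at least $\sqrt\ell$ blocks, $T$ has fewer than $b$ points, and every set $R\setminus T$ with $R\in\mathcal R$ meets each of these blocks. For fixed $p<1$ and $W\sim\Bin(U,p)$, it follows that
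\begin{equation*}
\Pr[\exists R\in\mathcal R:R\subseteq T\cup W]\le\bigl(1-(1-p)^{Kb}\bigr)^{\sqrt\ell}\longrightarrow0.
\end{equation*}
Hence $\F$ has no robust sunflower for any fixed density $p<1$ and any fixed positive success probability. For small $\varepsilon$, Theorems~\ref{thm:main} and~\ref{thm:count} nevertheless apply to it, with $t=\lfloor n/2\rfloor$ for example.

\paragraph{The Erd\H{o}s--Rado conjecture.}
The following construction appears in the study of the Duke--Erd\H{o}s problem; see~\cite{FF}. Let $\G$ be a $(t+1)$-uniform family on $Y\subseteq U$ with no $r$-sunflower, and let $\F$ consist of the $(t+m)$-sets $S$ with $S\cap Y\in\G$. In a sunflower in $\F$, two members must have the same trace on $Y$, so the core has more than $t$ elements. If $\G$ and $m$ are fixed and $N\to\infty$, then $\delta(\F)\ge(1-o(1))|\G|(m/N)^{t+1}$. Thus a version of Theorem~\ref{thm:main} with density $(C_rm/N)^{t+1}$ for $m>t$ would give $|\G|\le C_r^{t+1}$.

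\section{Extremal consequences}\label{sec:applications}

The upper bound in Corollary~\ref{cor:duke} is Theorem~\ref{thm:main}, and two standard constructions give the lower bound. Corollary~\ref{cor:cube} follows by passing to a dense layer near the middle of the cube.

\begin{proof}[Proof of Corollary~\ref{cor:duke}]
Put $n=t+m$. If $t<m$, take all $n$-sets containing a fixed set of size $t+1$. Every sunflower in this family has a core of size greater than $t$, and the density is
\begin{equation*}
\prod_{i=0}^t\frac{n-i}{N-i}\ge\left(\frac mN\right)^{t+1}\ge\left(\frac mN\right)^{2t}.
\end{equation*}
If $t\ge m$, join two $n$-sets when they meet in exactly $t$ points. This graph is regular of degree $\binom nm\binom{N-n}m<\binom Nm^2$. It therefore has an independent set of density at least $\binom Nm^{-2}\ge(m/(eN))^{2m}$. Since $N/m\ge2$, this is at least $(m/N)^{5m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
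We may assume that $\eta<1/2$. Let $c$ be the constant of Theorem~\ref{thm:main} for $r$ and $\eta/2$, and take $\varepsilon<\min\{\eta^2/8,(c\eta\log2)/4\}$. Then $|\F|\ge2^Ne^{-\varepsilon N}$. By Hoeffding's inequality, at most $2^{N+1}e^{-\eta^2N/8}$ sets have size differing from $N/2$ by more than $\eta N/4$. For large $N$, there is therefore an $n$ with $|n-N/2|\le\eta N/4$ such that $\F\cap\binom Un$ has density at least $e^{-2\varepsilon N}$.

Put $m=n-t$. Then $\min\{t,m\}\ge\eta N/2$, and
\begin{equation*}
t+rm=rn-(r-1)t\le\left(1-\frac{(3r-4)\eta}4\right)N\le\left(1-\frac\eta2\right)N.
\end{equation*}
In particular $m/N\le1/2$, so $(m/N)^{c\min\{t,m\}}\le2^{-c\eta N/2}\le e^{-2\varepsilon N}$. Theorem~\ref{thm:main} applies to $\F\cap\binom Un$.
\end{proof}

It remains to see that the range of $t$ cannot be widened. The sets of size at most $t$ contain no sunflower with a core of size $t$, and there are $(2-o(1))^N$ of them when $t\ge(1/2-o(1))N$. The sizes of the members of an $r$-sunflower with a core of size $t$ sum to at most $N+(r-1)t$. Hence the sets of size greater than $(N+(r-1)t)/r$ contain none either, and there are $(2-o(1))^N$ of these when $t\le(\frac{r-2}{2r-2}+o(1))N$.

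\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BH}
R.~C. Baker and G.~Harman, The three primes theorem with almost equal summands, \emph{Philos. Trans. Roy. Soc. London Ser. A} 356 (1998), 763--780.

\bibitem{BCW}
T.~Bell, S.~Chueluecha and L.~Warnke, Note on sunflowers, \emph{Discrete Math.} 344 (2021), 112367.

\bibitem{BBS}
D.~Brada\v{c}, M.~Buci\'c and B.~Sudakov, Tur\'an numbers of sunflowers, \emph{Proc. Amer. Math. Soc.} 151 (2023), 961--975.

\bibitem{BHL}
M.~Buci\'c, F.~He and H.~Lee, Proof of the Erd\H{o}s--Szemer\'edi sunflower conjecture, arXiv:2610.26686 (2026).

\bibitem{DE}
R.~A. Duke and P.~Erd\H{o}s, Systems of finite sets having a common intersection, in \emph{Proceedings of the Eighth Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1977, 247--252.

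\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ES}
P.~Erd\H{o}s and E.~Szemer\'edi, Combinatorial properties of systems of sets, \emph{J. Combin. Theory Ser. A} 24 (1978), 308--313.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{FP}
P.~Frankl and J.~Pach, On disjointly representable sets, \emph{Combinatorica} 4 (1984), 39--45.

\bibitem{FR}
P.~Frankl and V.~R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300 (1987), 259--286.

\bibitem{FW}
P.~Frankl and R.~M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} 1 (1981), 357--368.

\bibitem{GWXZ}
G.~Ge, J.~Wang, Z.~Xu and X.~Zhao, Bounded VC-dimension implies the Erd\H{o}s--Rado sunflower conjecture, arXiv:2609.18995 (2026).

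\bibitem{HHM}
J.~H\k{a}z{\l}a, T.~Holenstein and E.~Mossel, Product space models of correlation: between noise stability and additive combinatorics, \emph{Discrete Anal.} 2018, Paper No.~20.

\bibitem{Hegedus}
G.~Heged\H{u}s, Balancing sets of vectors, \emph{Studia Sci. Math. Hungar.} 47 (2010), 333--349.

\bibitem{KL}
P.~Keevash and E.~Long, Frankl--R\"odl-type theorems for codes and permutations, \emph{Trans. Amer. Math. Soc.} 369 (2017), 1147--1162.

\bibitem{KN}
A.~Kupavskii and F.~Noskov, Linear dependencies, polynomial factors in the Duke--Erd\H{o}s forbidden sunflower problem, arXiv:2410.06156 (2024).

\bibitem{MOS}
E.~Mossel, K.~Oleszkiewicz and A.~Sen, On reverse hypercontractivity, \emph{Geom. Funct. Anal.} 23 (2013), 1062--1097.

\bibitem{NS}
E.~Naslund and W.~Sawin, Upper bounds for sunflower-free sets, \emph{Forum Math. Sigma} 5 (2017), e15.

\bibitem{Rao}
A.~Rao, Coding for sunflowers, \emph{Discrete Anal.} 2020, Paper No.~2.

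\bibitem{Shangguan}
C.~Shangguan, Thresholds and spread in set systems of bounded VC-dimension, arXiv:2609.30263 (2026).

\bibitem{Varnavides}
P.~Varnavides, On certain sets of positive density, \emph{J. London Math. Soc.} 34 (1959), 358--360.

\end{thebibliography}

\end{document}
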